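\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{abstract}
A closed curve is a design curve for a space of functions if every function in the space has the same mean along the curve as on the ambient manifold. Ehler proved that, on a closed, connected Riemannian manifold $\M$ of dimension $d\ge2$, the eigenfunctions of frequency at most $t$ admit design curves of every length $L\ge C_\M t^{d-1}$. We extend this to arbitrary finite-dimensional spaces of continuous functions, with an absolute constant. If the reproducing kernel is at most $N$ on the diagonal and $N$ is large, then there are simple, smooth, contractible design curves of every length $L\ge C\sqrt d\,\vol(\M)^{1/d}N^{1-1/d}$. This is optimal up to a factor of order $d$. On spheres it holds for all $d$ and all $N$.

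We also prove an explicit asymptotic lower bound for $t$-design curves on every manifold. For surfaces it equals $\vol(\M)\,t/(2\pi)$, and this constant is sharp. The existence proof combines vector balancing with Brouwer's fixed point theorem.
\end{abstract}

\title{Short design curves for arbitrary function spaces on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A spherical $t$-design is a finite subset of $\Sd$ whose averages reproduce the spherical means of all polynomials of degree at most $t$ \cite{DGS}. Bondarenko, Radchenko, and Viazovska \cite{BRV} showed that $\mathcal O(t^d)$ points suffice, and Gariboldi and Gigante \cite{GG} carried this over to manifolds. Ehler and Gr\"ochenig \cite{EG} replaced the finite set by a closed curve and its cardinality by length.

Throughout, $\M$ is a closed, connected, smooth Riemannian manifold of dimension $d\ge2$, with distance $d_\M$, volume $\vol(\M)$, and normalized measure $\mu$. The norms $\|\cdot\|_p$ refer to $\mu$. By $\Pi$ we denote a finite-dimensional real space of continuous functions on $\M$ that contains the constants. The letter $C$ stands for \emph{absolute} constants, which may change from line to line. The volume of the unit ball of $\R^d$ is $\omega_d$.

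\begin{definition}
A closed rectifiable curve $\gamma$ in $\M$ of length $L>0$ is a \emph{$\Pi$-design curve} if its arclength integral satisfies
\[
\frac1L\int_\gamma P=\int_\M P\dd\mu,\qquad P\in\Pi.
\]
\end{definition}

\subsection{Spherical design curves}
Let $\mathcal P_t(\Sd)$ be the space of polynomials of degree at most $t$, restricted to $\Sd$. Its design curves are the spherical $t$-design curves. Their length is at least of order $t^{d-1}$ \cite{EG}, and King and Mixon \cite{KM} obtained the explicit lower bound
\begin{equation}\label{eq:KM}
\frac{\pi}{2^{d-2}\,d!}\sqrt{\frac{d+2}{3}}\;t^{d-1}.
\end{equation}
The order $t^{d-1}$ was attained for $d=2$ in \cite{EG} and for $d=3$ in \cite{Lindblad}. Ehler \cite{Ehler} attained it in all dimensions, by simple curves of every length $L\ge C_dt^{d-1}$ with an unspecified constant $C_d$. See \cite{Lindblad2} for subsequent constructions. Our first result is uniform in both the degree and the dimension.

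\begin{theorem}\label{thm:sphere}
There is an absolute constant $C$ such that, for all integers $d\ge2$ and $t\ge1$ and all real
\[
L\ge C\,\big(\dim\mathcal P_t(\Sd)\big)^{1-1/d},
\]
there is a simple, smooth spherical $t$-design curve of length $L$.
\end{theorem}

Since $\dim\mathcal P_t(\Sd)\sim 2t^d/d!$ as $t\to\infty$, one may take $C_d=C/(d-1)!$ for large $t$.

\subsection{Design curves on closed manifolds}
Theorem \ref{thm:sphere} uses only one property of polynomials. For an orthonormal basis $(\varphi_j)$ of $\Pi$, put
\[
N(\Pi):=\max_{x\in\M}\sum_j\varphi_j(x)^2=\max_{0\ne P\in\Pi}\frac{\|P\|_\infty^2}{\|P\|_2^2}.
\]
If a transitive group of isometries preserves $\Pi$, then $N(\Pi)=\dim\Pi$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$, and for every $\M$ a number $N_\M$, such that the following holds for all $N\ge N_\M$.
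\begin{itemize}
\item[(i)] If $N(\Pi)\le N$, then for every
\[
L\ge C\sqrt d\,\vol(\M)^{1/d}\,N^{1-1/d}
\]
there is a simple, smooth, contractible $\Pi$-design curve of length $L$. The smooth curve may be replaced by a geodesic cycle, that is, a closed geodesic polygon. For $\M=\Sd$, this part holds for all $N\ge1$.
\item[(ii)] There is a four-dimensional space $\Pi$ with $N(\Pi)\le N$ whose design curves all have length at least $(C\sqrt d)^{-1}\vol(\M)^{1/d}N^{1-1/d}$.
\end{itemize}
\end{theorem}

Let $\Pi_t$ be the span of the Laplace--Beltrami eigenfunctions with eigenvalues $\lambda_j^2\le t^2$. Its design curves are called $t$-design curves on $\M$. Since $N(\Pi_t)=\mathcal O(t^d)$, part (i) contains the main theorems of \cite{Ehler}, namely Theorems 1.2, 1.4, and 1.5 there. It also covers spaces of functions that oscillate arbitrarily fast. For example, the constants together with \emph{any} $n$ characters of the torus and their conjugates admit design curves of length $\mathcal O(n^{1-1/d})$. For the characters with frequencies in $\{-t,\dots,t\}^d$ and large $t$, the length $2(64\pi d)^{d-1}t^{d-1}$ obtained for simple, contractible curves in \cite[Section 3]{Ehler} drops to $C\sqrt d\,(2t+1)^{d-1}$.

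Let $\Lambda_\M(t)$ be the infimum of the lengths of all $t$-design curves on $\M$, and let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$.

\begin{theorem}\label{thm:spectral}
For every $\M$,
\[
\frac{1}{\omega_{d-1}\,j_{(d-1)/2}^{\,d-1}}
\le\liminf_{t\to\infty}\frac{\Lambda_\M(t)}{\vol(\M)\,t^{d-1}}
\le\limsup_{t\to\infty}\frac{\Lambda_\M(t)}{\vol(\M)\,t^{d-1}}
\le Cd\,\frac{\omega_d}{(2\pi)^d}.
\]
For $d=2$ the left-hand side is $1/(2\pi)$, and on every flat two-dimensional torus the quotient converges to this value.
\end{theorem}

Since $\Pi_t\subseteq\mathcal P_t(\Sd)$, the lower bound applies to spherical $t$-design curves. Asymptotically, it raises the constant in \eqref{eq:KM} from $1.81\ldots$ to $2$ on $\mathbb S^2$, from $0.33\ldots$ to $0.42\ldots$ on $\mathbb S^3$, and by the factor $(4/e)^{d+o(d)}$ for large $d$. Sharp bounds on the standard torus for other frequency sets are given in \cite{EhlerTorus}.

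We do not find the optimal constants in general. A factor of order $d$ separates the two parts of Theorem \ref{thm:main}, and a factor $(e/2)^{d+o(d)}$ separates the two sides in Theorem \ref{thm:spectral}. We do not know whether the quotient in Theorem \ref{thm:spectral} always converges, or whether length $(2+o(1))t$ can be achieved on $\mathbb S^2$. No attempt is made to optimize $C$.

\subsection{Method}
The proof in \cite{Ehler} works at a scale on which the functions in $\Pi_t$ are nearly constant. No such scale is available for a general $\Pi$. We proceed instead in three steps:
\begin{itemize}
\item[(a)] we build a random closed curve from short pieces, with nearly uniform expected distribution;
\item[(b)] we select an outcome $\Gamma$ such that $2\int_\Gamma P<L\int P\dd\mu$ for every nonzero $P\in\Pi$ that is nonnegative on $\Gamma$;
\item[(c)] we turn $\Gamma$ into a simple curve, add local detours, and apply Brouwer's theorem.
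\end{itemize}
Step (c) follows \cite{Ehler}. Step (b) rests on the proof of the Koml\'os conjecture by Guo, Fang, and Lu \cite{GFL}, in the form given by Karingula and Lovett \cite{KL}. Fisher information entered vector balancing in \cite{SV}, and barrier densities serve to bound it in \cite{Ercan}. The coupling of weights with a translation variable in Lemma \ref{lem:signs} is motivated by the $\ell_1$-sparsifiers of Reis and Rothvoss \cite{RR}, and the rearrangement used there is a variant of the lifting in \cite{GFL}. Related results for point sets include equal-weight discretization of linear size \cite{Lp} and positive quadrature derived from $L^1$-discretization \cite{NSU}. For curves, the points and the paths that connect them must be controlled simultaneously.

\subsection{Outline}
Section \ref{sec:selection} contains the selection principle, and Section \ref{sec:random} the random curve. The existence statements are proved in Section \ref{sec:existence} and the lower bounds in Section \ref{sec:lower}. Two auxiliary proofs are placed in the appendices.

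\section{Selection by vector balancing}\label{sec:selection}
We equip $\Pi$ with the inner product of $L^2(\mu)$ and define $K_x\in\Pi$ by $\ip{K_x}{P}=P(x)$ for all $P\in\Pi$. In this section we assume $N(\Pi)\le N$, that is, $\|K_x\|_2\le\sqrt N$ for all $x$.

\subsection{The selection principle}
The error in the following theorem does not depend on the number of random elements.

\begin{theorem}\label{thm:selection}
Let $(a_i,v_i)$, $i=1,\dots,k$, be random elements of $\Pi\times\Pi$ with $\|a_i\|_2\le\sqrt N$ and $\|v_i\|_2\le2\sqrt N$, and let $0<\varepsilon\le\frac12$. Then one can choose for each $i$ a value $(\hat a_i,\hat v_i)$ of $(a_i,v_i)$ such that, for all $P\in\Pi$,
\[
\sum_i\big(|\ip{\hat a_i}{P}|+\ip{\hat v_i}{P}\big)
\ge\sum_i\E\big((1-\varepsilon)|\ip{a_i}{P}|+\ip{v_i}{P}\big)-\frac{10^5N}{\varepsilon}\|P\|_1 .
\]
\end{theorem}

For a measure $\sigma$ on a finite-dimensional real vector space, let $\Delta(\sigma,u)$ be the total variation norm of the difference between $\sigma$ and its translate by $u$. For a density $f$, this is $\int|f(y+u)-f(y)|\dd y$. It is subadditive in $u$. The next lemma is due to Karingula and Lovett for finitely supported measures. Their argument works in general and is reproduced in Appendix \ref{app:KL}.

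\begin{lemma}[\cite{KL}]\label{lem:KL}
Let $\sigma$ be a compactly supported probability measure with barycenter $\bar z$, and suppose that $\Delta(\sigma,6u_j)\le\frac23$ for $j=1,\dots,k$. Then there are signs $\epsilon_j\in\{\pm1\}$ such that $\bar z+\sum_j\epsilon_ju_j$ lies in the convex hull of $\supp\sigma$.
\end{lemma}

\subsection{A nearly translation-invariant density}
Consider the compact convex set
\[
Z:=\{y\in\Pi:\ip{y}{P}\le\|P\|_1\text{ for all }P\in\Pi\}.
\]

\begin{lemma}\label{lem:density}
There is an even probability density $f$ on $\Pi$ that vanishes outside $Z$ and satisfies $\Delta(f,v)\le\pi\sqrt N\|v\|_2$ for all $v\in\Pi$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\theta(s)=\int_0^s\arctan u\dd u$. The function $\Phi(P)=\int\theta(P)\dd\mu+\frac\delta2\|P\|_2^2$ on $\Pi$ is smooth and even, with Hessian
\[
\nabla^2\Phi(P)[Q,Q]=\int\frac{Q^2}{1+P^2}\dd\mu+\delta\|Q\|_2^2 .
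\]
Hence its Legendre transform $\Psi$ is smooth and even, with Hessian between $(1+\delta)^{-1}$ and $\delta^{-1}$. Let $Y$ be a random element of $\Pi$ whose density $f_\delta$ is proportional to $e^{-2N\Psi}$, and put $G=\nabla\Psi(Y)\in\Pi$. Then $Y=\nabla\Phi(G)$ and $\nabla^2\Psi(Y)=\nabla^2\Phi(G)^{-1}$. By Cauchy--Schwarz,
\[
\nabla^2\Psi(Y)[v,v]=\sup_{Q\neq0}\frac{\ip vQ^2}{\nabla^2\Phi(G)[Q,Q]}\le\int(1+G^2)v^2\dd\mu .
\]
Put $S=\max_x\E\,G(x)^2$, which is finite because $f_\delta$ has Gaussian decay. Integration by parts gives
\begin{equation}\label{eq:fisher}
2N\,\E\ip Gv^2=\E\,\nabla^2\Psi(Y)[v,v]\le(1+S)\|v\|_2^2 .
\end{equation}
Taking $v=K_x$ and maximizing over $x$, we find $2NS\le N(1+S)$, so $S\le1$. Now \eqref{eq:fisher} yields
\[
\Delta(f_\delta,v)\le\int|\partial_vf_\delta|=2N\,\E|\ip Gv|\le2\sqrt N\|v\|_2 .
\]

For $P\in\Pi$ we have $\ip{Y-\delta G}{P}=\int P\arctan G\dd\mu\le\frac\pi2\|P\|_1$, so $Y-\delta G\in\frac\pi2Z$. Moreover, $\E\|\delta G\|_2^2\le\delta^2$. As $\delta\to0$, the laws of $\frac2\pi Y$ therefore have a weak limit point $\sigma$, which is symmetric and supported in $Z$. Lower semicontinuity of the total variation gives $\Delta(\sigma,v)\le\pi\sqrt N\|v\|_2$. In particular, $\sigma$ is the norm limit of its mollifications and thus has a density.
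\end{proof}

\subsection{Proof of the selection principle}
We first choose between two options. Additional coordinates take care of the absolute values.

\begin{lemma}\label{lem:signs}
Let $0<\eta\le1$, and let $a_j^+,a_j^-,v_j\in\Pi$ satisfy $\|a_j^\pm\|_2\le\sqrt N$ and $\|v_j\|_2\le8\sqrt N$ for $j=1,\dots,k$. Then there are signs $\epsilon_j$ such that, for all $P\in\Pi$,
\begin{multline*}
\sum_j\epsilon_j\big(|\ip{a_j^+}{P}|-|\ip{a_j^-}{P}|+\ip{v_j}{P}\big)\\
\ge-\eta\sum_j\big(|\ip{a_j^+}{P}|+|\ip{a_j^-}{P}|\big)-\frac{10^4N}{\eta}\|P\|_1 .
\end{multline*}
\end{lemma}

\begin{proof}
Put $A=10^4N/\eta$, $I=[-36,36]$, $a_{2j-1}=a_j^+$, and $a_{2j}=a_j^-$. Dilating the density of Lemma \ref{lem:density}, we obtain a density $f_A$ supported in $AZ$ with $\Delta(f_A,v)\le\pi\sqrt N\|v\|_2/A$. Define a probability density on $\Pi\times I^{2k}$ by
\[
F_0(y,w)=72^{-2k}f_A\Big(y+\sum_iw_ia_i\Big).
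\]
Let $F$ arise from $F_0$ by nondecreasing rearrangement on $I$, first in $w_1$, then in $w_2$, and so on. Extend both by zero to $\Pi\times\R^{2k}$. Rearrangement preserves the distribution of a function and is a contraction in $L^1(I)$; see \cite[Chapter 3]{LL}.

\emph{Support.} Fix $P$. On the support of $F_0$ we have $\ip yP\le A\|P\|_1-\sum_iw_i\ip{a_i}P$. If a nonnegative function on $I$ vanishes outside $\{s:b\le-s\alpha\}$, then its nondecreasing rearrangement vanishes almost everywhere outside $\{s:b\le s|\alpha|\}$. Applying this in each variable, we get
\begin{equation}\label{eq:support}
\ip yP\le A\|P\|_1+\sum_iw_i|\ip{a_i}P|\qquad\text{on }\supp F .
\end{equation}
The inequality extends to the convex hull of $\supp F$.

\emph{Dependence on $w_i$.} Let $w^{i,s}$ be $w$ with its $i$-th entry replaced by $s$, and put
\[
D_i(F)=\frac1{72}\int_I\int_{\Pi\times I^{2k}}|F(y,w)-F(y,w^{i,s})|\dd y\dd w\dd s .
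\]
Rearrangement in $w_i$ leaves $D_i$ unchanged, and rearrangement in another variable does not increase it. Hence
\[
D_i(F)\le D_i(F_0)\le72\pi N/A\le\eta/36 .
\]
Thus $F$ is within $L^1$-distance $\eta/36$ of its average over $w_i\in I$. Under that average, $w_i$ is uniform on $I$ and independent of the other variables. Consequently, the mean $\bar w_i$ of $w_i$ under $F$ and the coordinate vector $e_i$ satisfy
\[
|\bar w_i|\le\eta,\qquad\Delta\big(F,(0,6e_i)\big)\le\tfrac{2\eta}{36}+\tfrac16\le\tfrac29 .
\]

\emph{Dependence on $y$.} The $y$-marginals of $F$ and $F_0$ coincide. Since $F_0$ is even, $F$ has barycenter $(0,\bar w)$, and its support is compact. By the contraction property,
\[
\Delta\big(F,(6v_j,0)\big)\le\Delta(f_A,6v_j)\le48\pi N/A\le\tfrac29 .
\]

Therefore Lemma \ref{lem:KL} applies to $F$ and $u_j=(-v_j,\,e_{2j-1}-e_{2j})$. Inserting the point $(0,\bar w)+\sum_j\epsilon_ju_j$ into \eqref{eq:support} gives the claim.
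\end{proof}

The passage to arbitrary distributions is by repeated halving, as in \cite{LSV}.

\begin{proof}[Proof of Theorem \ref{thm:selection}]
By the law of large numbers, we may replace the law of each $(a_i,v_i)$ by the uniform distribution on a list of $2^n$ of its values. For large $n$ this changes the sum of expectations by at most $N\|P\|_1$, uniformly in $P$, because $\Pi$ is finite-dimensional.

For $l=n,\dots,1$ we reduce the lists from $2^l$ to $2^{l-1}$ entries. When the lists have $2^l$ entries, write
\[
U_l(P)=2^{-l}\sum|\ip aP|,\qquad V_l(P)=2^{-l}\sum\ip vP,
\]
where the sums run over all entries $(a,v)$ of all lists. Put $\eta_l=\varepsilon2^{-l/2}/3$ and $\kappa_l=\prod_{i=1}^l(1-\eta_i)$. Then $\kappa_0=1$ and $\kappa_l\ge1-\varepsilon\ge\frac12$.

Split every list into pairs $(a_j^\pm,v_j^\pm)$. Apply Lemma \ref{lem:signs} to all these pairs, with $\eta=\eta_l$ and with $(v_j^+-v_j^-)/\kappa_{l-1}$ as $v_j$, and keep the member of each pair indicated by its sign. Multiplication of the resulting inequality by $2^{-l}\kappa_{l-1}$ gives
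\[
\kappa_{l-1}U_{l-1}(P)+V_{l-1}(P)\ge\kappa_lU_l(P)+V_l(P)-\frac{3\cdot10^4N}{\varepsilon}\,2^{-l/2}\|P\|_1 .
\]
Summing over $l$ and using $\sum_{l\ge1}2^{-l/2}<3$ completes the proof.
\end{proof}

\section{Random curves on manifolds}\label{sec:random}
This section does not involve $\Pi$. We use repeatedly that $\sqrt d\,\omega_d^{1/d}$ and $\sqrt d\,\vol(\Sd)^{1/d}$ lie between two positive absolute constants.

\begin{proposition}\label{prop:random}
There is a number $m_\M$, with $m_{\Sd}=1$, such that for every integer $m\ge m_\M$ there are
\begin{itemize}
\item independent random variables $\xi_j$, indexed by $j\in\Z/2k\Z$ for some $k$;
\item points $x_j\in\M$ that depend only on $\xi_j$;
\item paths $\sigma_j:[0,1]\to\M$ from $x_j$ to $x_{j+1}$ that depend only on $(\xi_j,\xi_{j+1})$ and have speed at most $\rho:=C\sqrt d\,(\vol(\M)/m)^{1/d}$;
\end{itemize}
such that every continuous $g\ge0$ satisfies
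\begin{gather}
\frac m2\int g\dd\mu\le\E\sum_{j\text{ even}}g(x_j)\le2m\int g\dd\mu,\label{eq:points}\\
\E\sum_j\int_0^1g(\sigma_j(s))\dd s\le4m\int g\dd\mu .\label{eq:paths}
\end{gather}
\end{proposition}

Crude volume estimates lose factors $C^d$. We confine these losses to a small fraction of the pieces, which can be arranged by increasing $\rho$ by an absolute factor.

\subsection{Local distributions}
Choose $r_\M>0$ such that $20r_\M$ is below the injectivity radius and, for every $c\in\M$, the following holds on the ball of radius $20r_\M$ in $T_c\M$. The differential of $\exp_c$ has singular values in $[\frac12,2]$, and its Jacobian $\mathcal J_c$ satisfies $|\nabla\log\mathcal J_c|\le d/r_\M$. On $\Sd$ we have $\mathcal J_c(u)=(\sin|u|/|u|)^{d-1}$ and can take $r_\M=1/20$.

Let $0<r\le r_\M$ and $\mu_r=\omega_dr^d/\vol(\M)$. For $\lambda\le20$, closed balls of radius $\lambda r$ have measure between $(\lambda/2)^d\mu_r$ and $(2\lambda)^d\mu_r$. Hence, for $\lambda\le1$, a ball of radius $10r$ contains at most $(C/\lambda)^d$ points of a $\lambda r$-separated set.

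Identify $T_c\M$ isometrically with $\R^d$, and define $E_c:\mathbb S^{d+3}\to B_r(c)$ by $E_c(\xi)=\exp_c(r\xi')$, where $\xi'$ consists of the first $d$ coordinates of $\xi$. If $\xi$ is uniform, then $\xi'$ has density $\frac{d+2}{2\omega_d}(1-|u|^2)_+$. So $E_c(\xi)$ has the $\mu$-density $p_c$ that vanishes outside $B_r(c)$ and is given by
\[
p_c(\exp_c(ru))=\frac{(d+2)(1-|u|^2)}{2\mu_r\,\mathcal J_c(ru)},\qquad|u|\le1 .
\]
It is bounded by $C^d/\mu_r$ and has Lipschitz constant at most $C^d/(r\mu_r)$. Because the geodesic flow preserves the Liouville measure, $\int p_c(x)\dd\mu(c)=1$ for all $x$.

Let $z_1,z_2,\dots$ be a maximal $r$-separated set, and let $R_i\subseteq B_r(z_i)$ be the cells of its Voronoi partition.

\begin{lemma}\label{lem:centers}
There are an integer $q\le C^d$ and $q$ centers $c$ in each cell $R_i$ such that, with the weights $\theta_c=\mu(R_i)/q$, the function $h=\sum_c\theta_cp_c$ satisfies $\frac12\le h\le\frac32$.
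\end{lemma}

\begin{proof}
Draw the centers independently and uniformly from their cells, so that $\E h(x)=1$. Only the at most $C^d$ cells with $z_i\in B_{2r}(x)$ contribute to $h(x)$, and each term is at most $C^d/q$. By Hoeffding's inequality, the event $|h(x)-1|>\frac14$ has probability at most $2\exp(-q/C^d)$.

The function $h$ is always $C^d/r$-Lipschitz. It therefore suffices to avoid these events on a maximal $C^{-d}r$-separated set. Each event is independent of the collection of events at distance more than $4r$, and at most $C^{d^2}$ events are closer. The Lov\'asz local lemma \cite[Corollary 5.1.2]{AS} applies once $2e\,C^{d^2}\exp(-q/C^d)\le1$. This holds for $q=\lceil C_1^d\rceil$ with a large absolute constant $C_1$.
\end{proof}

\subsection{Construction of the curve}
\begin{proof}[Proof of Proposition \ref{prop:random}]
Join $z_i$ and $z_{i'}$ if their distance is at most $2r$. This graph is connected and has degrees at most $C^d$. Walk around a spanning tree, and list the $q$ centers of $R_i$ at every visit to $z_i$. In the resulting cyclic list, every center occurs at least once and at most $C^d$ times, and consecutive centers have distance at most $4r$.

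Replace the first occurrence of $c$ by a block of $2\lceil m\theta_c\rceil$ copies and every other occurrence by a block of two copies. Call the new cyclic list $(c_j)$. A center $c$ occupies $k_c$ even and $k_c$ odd positions, where $m\theta_c\le k_c\le m\theta_c+C^d$. Since each ball of radius $5r$ contains at most $C^d$ centers, Lemma \ref{lem:centers} gives
\begin{equation}\label{eq:sum}
\frac m2\le\sum_ck_cp_c\le\frac{3m}2+\frac{C^d}{\mu_r}.
\end{equation}

Let the $\xi_j$ be independent and uniform on $\mathbb S^{d+3}$, and put $x_j=E_{c_j}(\xi_j)$. Write $c=c_j$. If $j$ and $j+1$ lie in the same block, let $\sigma_j$ be the image under $E_c$ of a shortest constant-speed arc from $\xi_j$ to $\xi_{j+1}$, chosen measurably. Its speed is at most $2\pi r$. By rotation invariance, $\sigma_j(s)$ has density $p_c$ for every $s$.

Otherwise, let $\sigma_j$ be the straight segment $(1-s)X+sY$ from $x_j$ to $x_{j+1}$ in normal coordinates at $c$. It stays in $B_{5r}(c)$ and has speed at most $12r$. Here $X$ and $Y$ are independent with Lebesgue densities at most $C^d/(\omega_dr^d)$, and one of $s$ and $1-s$ is at least $\frac12$. Hence the $\mu$-density of $\sigma_j(s)$ is at most $C^d/\mu_r$. Each center starts at most $C^d$ paths of this second kind. Adding both kinds, we obtain that the densities of all $\sigma_j(s)$ sum to at most $3m+C^d/\mu_r$.

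Now determine $r$ by $m\mu_r=C_2^d$, where $C_2$ is an absolute constant so large that the last terms in this bound and in \eqref{eq:sum} are at most $m/2$. Then \eqref{eq:points} and \eqref{eq:paths} hold, and $12r\le\rho$. The requirement $r\le r_\M$ means that $m\ge C_2^d\vol(\M)/(\omega_dr_\M^d)$.

On $\Sd$ this threshold is at most $C^d$. For smaller $m$, take $2m$ independent uniform points and join consecutive ones by shortest arcs. Then \eqref{eq:points} and \eqref{eq:paths} hold by rotation invariance. The speed is at most $\pi$, which is at most $\rho$ after enlarging its absolute constant, because $m^{1/d}\le C$.
\end{proof}

\section{Proofs of the existence theorems}\label{sec:existence}
\subsection{From positivity to exact integration}
The following approximation lemma is proved in Appendix \ref{app:simple}, with the constructions of \cite{Ehler}.

\begin{lemma}\label{lem:simple}
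Let $\Gamma$ be a closed rectifiable curve through the points $z_1,\dots,z_k$, and let $W,\eta>0$. There are simple, smooth, contractible closed curves $\gamma_w$, $w\in[0,W]^k$, such that for all $P\in\Pi$ the map $w\mapsto\int_{\gamma_w}P$ is continuous and
\[
\Big|\int_{\gamma_w}P-2\int_\Gamma P-\sum_iw_iP(z_i)\Big|\le\eta\|P\|_2 .
\]
The same holds with geodesic cycles in place of smooth curves.
\end{lemma}

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be a closed rectifiable curve and $L>0$. Suppose that
\begin{equation}\label{eq:criterion}
2\int_\Gamma P<L\int_\M P\dd\mu\qquad\text{for all }P\in\Pi\setminus\{0\}\text{ with }P\ge0\text{ on }\Gamma .
\end{equation}
Then there is a simple, contractible $\Pi$-design curve of length $L$, which can be chosen smooth or as a geodesic cycle.
\end{proposition}

\begin{proof}
Define $b\in\Pi$ by $\ip bP=L\int P\dd\mu-2\int_\Gamma P$. Then $b$ is interior to the convex cone generated by $\{K_x:x\in\Gamma\}$. Otherwise, a separating hyperplane would give $P\ne0$ with $P\ge0$ on $\Gamma$ and $\ip bP\le0$, contrary to \eqref{eq:criterion}.

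Choose a simplex $S$ in this cone that contains a closed ball around $b$, of radius $\eta$ say. Write its vertices as nonnegative combinations of finitely many $K_{z_1},\dots,K_{z_k}$ with $z_i\in\Gamma$. Affine interpolation gives $W>0$ and a continuous map $w:S\to[0,W]^k$ with $\sum_iw_i(y)K_{z_i}=y$. With the curves of Lemma \ref{lem:simple}, define $e(y)\in\Pi$ by
\[
\ip{e(y)}{P}=\int_{\gamma_{w(y)}}P-2\int_\Gamma P-\ip yP .
\]
Then $e$ is continuous and $\|e(y)\|_2\le\eta$. So $y\mapsto b-e(y)$ maps $S$ into itself and has a fixed point $y$ by Brouwer's theorem. At this point $\int_{\gamma_{w(y)}}P=L\int P\dd\mu$ for all $P\in\Pi$, and $P\equiv1$ shows that the length is $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
Let $N\ge m_\M$, and apply Proposition \ref{prop:random} with $m=\lceil8\cdot10^7N\rceil$. Put
\[
\tau_j=\int_0^1K_{\sigma_j(s)}\dd s\in\Pi,\qquad T=\sum_j\tau_j,
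\]
so that $\|\tau_j\|_2\le\sqrt N$. Write $P_-=(|P|-P)/2$. We apply Theorem \ref{thm:selection} twice with $\varepsilon=1/20$. Each time, its error term is at most $\frac m{40}\|P\|_1$.

For even $j$, let $\bar\tau_j$ be the function of $\xi_j$ obtained from $\tau_{j-1}+\tau_j$ by integrating out $\xi_{j-1}$ and $\xi_{j+1}$. Every path has exactly one even endpoint, so $\sum_{j\text{ even}}\E\bar\tau_j=\E T$. Take $a_j=K_{x_j}$ and $v_j=-K_{x_j}-\frac1{40}\bar\tau_j$. By Theorem \ref{thm:selection}, \eqref{eq:points}, and \eqref{eq:paths}, we can fix the even $\xi_j$ such that, for all $P\in\Pi$,
\[
\sum_{j\text{ even}}\Big(2P_-(x_j)-\frac{\ip{\bar\tau_j}{P}}{40}\Big)
\ge m\int P_-\dd\mu-\Big(\frac{2m}{20}+\frac{4m}{40}+\frac m{40}\Big)\|P\|_1 .
\]

Now $\tau_{j-1}+\tau_j$ depends only on $\xi_j$ for odd $j$, and the expectations of these vectors add up to $\sum_{j\text{ even}}\bar\tau_j$. Take $a_j=0$ and $v_j=-\frac1{40}(\tau_{j-1}+\tau_j)$ for odd $j$. We can then fix the odd $\xi_j$ such that, for all $P\in\Pi$,
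\[
-\frac{\ip TP}{40}\ge-\sum_{j\text{ even}}\frac{\ip{\bar\tau_j}{P}}{40}-\frac m{40}\|P\|_1 .
\]
Combining the two estimates with $2\int P_-\dd\mu=\|P\|_1-\int P\dd\mu$, we arrive at
\begin{equation}\label{eq:final}
2\sum_{j\text{ even}}P_-(x_j)-\frac{\ip TP}{40}\ge\frac m4\|P\|_1-\frac m2\int P\dd\mu,\qquad P\in\Pi .
\end{equation}

Let $\Gamma$ be the concatenation of the selected paths, and suppose that $P\ne0$ is nonnegative on $\Gamma$. Then the sum in \eqref{eq:final} vanishes, so $0\le\ip TP<20m\int P\dd\mu$. The speed bound gives $\int_\Gamma P\le\rho\ip TP$. Hence \eqref{eq:criterion} holds for all $L\ge40\rho m$. Since
\[
40\rho m\le C\sqrt d\,\vol(\M)^{1/d}N^{1-1/d},
\]
Proposition \ref{prop:criterion} completes the proof.\qed

\subsection{Spheres and spectral spaces}
The space $\mathcal P_t(\Sd)$ is rotation invariant, so $N(\mathcal P_t(\Sd))=\dim\mathcal P_t(\Sd)$. As $\sqrt d\,\vol(\Sd)^{1/d}\le C$, Theorem \ref{thm:sphere} follows from Theorem \ref{thm:main}(i).

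Let $(\varphi_j)$ now be an orthonormal eigenbasis of $L^2(\mu)$ with $\varphi_0\equiv1$. H\"ormander's local Weyl law \cite[Theorem 4.4]{Hormander} gives, uniformly for $\lambda\ge0$ and $x,y$ sufficiently close,
\begin{multline}\label{eq:weyl}
\sum_{\lambda_j\le\lambda}\varphi_j(x)\varphi_j(y)=\frac{\vol(\M)}{(2\pi)^d}\int_{|\zeta|\le\lambda}e^{i\zeta_1d_\M(x,y)}\dd\zeta\\
+\mathcal O_\M\big((1+\lambda)^{d-1}+\lambda^{d+1}d_\M(x,y)^2\big).
\end{multline}
In particular, $N(\Pi_t)\sim\omega_d(2\pi)^{-d}\vol(\M)t^d$. Theorem \ref{thm:main}(i) and $\omega_d^{-1/d}\le C\sqrt d$ then yield the upper bound in Theorem \ref{thm:spectral}.

\section{Lower bounds}\label{sec:lower}
\subsection{Proof of Theorem \ref{thm:main}(ii)}
Fix $c\in\M$, and determine $r$ by $\omega_dr^d/\vol(\M)=20/N$. Put $s(x)=d\cdot(d_\M(x,c)/r-1)$. For $0\le a\le4$, we have
\begin{equation}\label{eq:shell}
\mu(\{s\le a\})=(1+o(1))\,\frac{20}N\Big(1+\frac ad\Big)^d,\qquad N\to\infty .
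\end{equation}
Let $\Pi$ consist of the functions $g\circ s$, where $g$ is continuous, affine on $[0,1]$, $[1,2]$, and $[2,3]$, and constant on $(-\infty,0]$ and $[3,\infty)$. Such a function is determined by its values at the nodes $0,1,2,3$.

The maximum of $|g|$ is attained at a node $a$, and $|g|$ is at least half this maximum on $[a,a+\frac14]$. By \eqref{eq:shell}, the corresponding shell has measure at least $4/N$ for large $N$. Thus $N(\Pi)\le N$.

Let $\gamma$ be a $\Pi$-design curve of length $L$. The nodal values $(1,0,0,0)$ and $(0,0,0,1)$ show that $\gamma$ meets both $\{s<1\}$ and $\{s>2\}$. It therefore has length at least $r/d$ inside $\{1\le s\le2\}$. For the function $P$ with nodal values $(0,1,1,0)$ and large $N$, we conclude that
\[
\frac rd\le\int_\gamma P=L\int P\dd\mu\le L\,\mu(\{s\le3\})\le\frac{420L}{N}.
\]
Since $r\ge C^{-1}\sqrt d\,(\vol(\M)/N)^{1/d}$, the claim follows.\qed

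\subsection{The lower bound in Theorem \ref{thm:spectral}}
We adapt the linear programming method for points \cite{DGS,Yudin}. The test function is the Bessel-type function of \cite[Proposition 6.1]{CE} in dimension $d-1$. Because it is radially decreasing, it is the projection of a nonnegative function in dimension $d$. We use the Fourier transform $\hat f(\zeta)=\int f(x)e^{-i\ip x\zeta}\dd x$.

\emph{The test function.} Let $B\subset\R^{d-1}$ be the centered ball of radius $j_{(d-1)/2}$. Let $\phi$ be the smooth radial solution of $\sum_i\partial_i^2\phi=-\phi$ on $\R^{d-1}$ with $\phi(0)=1$. Its radial derivative at radius $\varrho$ is a negative multiple of $\varrho^{(3-d)/2}J_{(d-1)/2}(\varrho)$. So $\phi$ decreases in $B$, and its gradient vanishes on $\partial B$.

Let $\phi_0$ be the value of $\phi$ on $\partial B$. Then $u=(\phi-\phi_0)1_B$ is nonnegative, radially nonincreasing, and satisfies $\sum_i\partial_i^2u+u=-\phi_01_B$ in the sense of distributions. Hence $(1-|\zeta|^2)\hat u=-\phi_0\widehat{1_B}$, and evaluation at $0$ shows $\phi_0<0$. For a smooth, radially nonincreasing probability density $\chi$ with small support, put $g=1_B*u*\chi*\chi$. Then $g$ is smooth, compactly supported, and radially nonincreasing, with
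\[
\hat g(\zeta)=|\phi_0|^{-1}(1-|\zeta|^2)\,\hat u(\zeta)^2\hat\chi(\zeta)^2 .
\]
As the support of $\chi$ shrinks,
\begin{equation}\label{eq:ratio}
\frac{g(0)}{\hat g(0)}\longrightarrow\frac{\int u}{|B|\int u}=\frac1{\omega_{d-1}\,j_{(d-1)/2}^{\,d-1}} .
\end{equation}

Write $g(x')=G(|x'|^2)$ with $G$ smooth, and define
\[
F(\varrho)=-\frac1\pi\int_\R G'(\varrho^2+s^2)\dd s .
\]
Then $F\ge0$, $F(0)>0$, and $F(\varrho)=0$ for $\varrho$ beyond some $R$. Polar coordinates give $\int_\R F(|(x',x_d)|)\dd x_d=g(x')$. Thus $2\int_0^RF=g(0)$. Moreover, the Fourier transform of $F(|\cdot|)$ on $\R^d$ is $\psi(|\zeta|)$, where $\psi$ is the even Schwartz function with $\psi(|\zeta'|)=\hat g(\zeta')$. In particular, $\psi\le0$ on $[1,\infty)$, and $\hat\psi$ is supported in $[-R,R]$.

\emph{The energy estimate.} Consider the kernel
\[
k_t(x,y)=\sum_j\psi(\lambda_j/t)\varphi_j(x)\varphi_j(y).
\]
Finite propagation speed of the wave equation implies that it vanishes for $d_\M(x,y)>R/t$. For the remaining pairs, integrating \eqref{eq:weyl} against $-\partial_\lambda\psi(\lambda/t)$ gives
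\begin{equation}\label{eq:kernel}
k_t(x,y)=\vol(\M)\,t^dF(t\,d_\M(x,y))+\mathcal O(t^{d-1}).
\end{equation}
Here and below, implied constants may depend on $\M$ and $F$.

Let $\nu$ be the arclength measure of a $t$-design curve $\gamma$ of length $L$, and put
\[
\mathcal E=\iint F(t\,d_\M(x,y))\dd\nu(x)\dd\nu(y).
\]
Choose $\varrho_0>0$ such that $F>0$ on $[0,\varrho_0]$. Partition $\M$ into cells $Q$ of diameter at most $\varrho_0/t$, each within distance $R/t$ of boundedly many others. By Cauchy--Schwarz, the pairs with $d_\M(x,y)\le R/t$ have $\nu\otimes\nu$-measure $\mathcal O(\sum_Q\nu(Q)^2)=\mathcal O(\mathcal E)$. The design property, the sign of $\psi$, and \eqref{eq:kernel} now give
\begin{equation}\label{eq:energy}
\hat g(0)L^2\ge\sum_j\psi(\lambda_j/t)\Big(\int_\gamma\varphi_j\Big)^2=\big(1+\mathcal O(1/t)\big)\vol(\M)\,t^d\,\mathcal E .
\end{equation}

Design curves equidistribute as $t\to\infty$. For large $t$, the curve $\gamma$ is therefore not contained in a ball of radius $R/t$. If $x\in\gamma$, the $1$-Lipschitz function $d_\M(x,\cdot)$ then takes every value in $(0,R/t)$ at least twice along the closed curve. Since $F\ge0$, it follows that
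\[
\mathcal E\ge L\cdot\frac2t\int_0^RF=\frac{L\,g(0)}t .
\]
Together with \eqref{eq:energy}, this yields $L\ge(1+\mathcal O(1/t))\vol(\M)\,t^{d-1}g(0)/\hat g(0)$. The lower bound follows from \eqref{eq:ratio}.\qed

\subsection{Flat tori}
For $d=2$ we have $\omega_1=2$ and $j_{1/2}=\pi$, so the lower bound is $1/(2\pi)$. Let $\M$ be the quotient of $\R^2$ by a lattice, and let $k_1,k_2$ be a basis of the dual lattice. Choose a primitive vector $k=nk_1+k_2$ with $t<2\pi|k|\le t+\mathcal O(1)$. The subgroup $\{x:\ip kx\in\Z\}$ is a simple closed geodesic of length $\vol(\M)|k|$. The character $e^{2\pi i\ip lx}$ integrates to zero along it unless $l\in\Z k$. It is thus a $t$-design curve of length $\vol(\M)\,t/(2\pi)+\mathcal O(1)$. This completes the proof of Theorem \ref{thm:spectral}.

\appendix

\section{Proof of Lemma \ref{lem:KL}}\label{app:KL}
Following \cite{KL}, we use induction on $k$, for all ambient spaces at once. The case $k=0$ is clear. Let $\sigma_\pm$ be the translates of $\sigma$ by $\pm3u_k$. With one more coordinate, define
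\[
\sigma'=\tfrac12(\sigma_+\vee\sigma_-)\otimes\delta_0+\tfrac12(\sigma_+\wedge\sigma_-)\otimes\delta_1 .
\]
This is a probability measure with barycenter $(\bar z,\beta)$, where $\beta=\frac12-\frac14\Delta(\sigma,6u_k)\ge\frac13$. The inequality
\[
|a\vee b-a'\vee b'|+|a\wedge b-a'\wedge b'|\le|a-a'|+|b-b'|
\]
shows that $\Delta(\sigma',(6u_j,0))\le\frac23$ for $j<k$. By induction, there is $z'=\bar z+\sum_{j<k}\epsilon_ju_j$ such that $(z',\beta)$ is a convex combination of points of $\supp\sigma'$.

Points of the form $(z,1)$ carry total weight $\beta$ in this combination, and for them both of $z\pm3u_k$ lie in $\supp\sigma$. For points of the form $(z,0)$, at least one of them does. Hence $z'+su_k$ lies in the convex hull of $\supp\sigma$ for all $s\in[s_0-3\beta,s_0+3\beta]$, with some $|s_0|\le3(1-\beta)\le2$. This interval contains $1$ or $-1$.\qed

\section{Proof of Lemma \ref{lem:simple}}\label{app:simple}
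As $\Pi$ is finite-dimensional, it suffices to approximate measures weakly, uniformly in $w$.

\emph{A simple curve.} Fine inscribed geodesic polygons approximate $\Gamma$ uniformly, and their arclength measures converge weakly to that of $\Gamma$. After a small perturbation of the vertices, the sides are nondegenerate and meet in only finitely many points. The trace is then a finite, connected, embedded graph. Removing a short open arc from the interior of each edge outside a spanning tree leaves an embedded tree.

The closed path that runs twice through each edge of this tree is contractible. It can be approximated, uniformly and in arclength measure, by a simple, smooth, contractible curve $\gamma$. For $d\ge3$, parametrize the path as a $\mathcal C^1$-map and use the density of smooth embeddings in $\mathcal C^1(\mathbb S^1,\M)$ \cite[Chapter 2, Theorem 2.13]{Hirsch}. For $d=2$, take the boundary of a thin regular neighborhood of the tree, which is a disc. Both constructions are carried out in \cite[Proposition 4.5 and Appendix C]{Ehler}. Thus $\int_\gamma$ is as close to $2\int_\Gamma$ as we wish, and $\gamma$ contains distinct points $z_i'$ as close to the $z_i$ as we wish.

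\emph{Detours.} Near $z_i'$ choose coordinates $u$ in which $\gamma$ is the $u_1$-axis and the metric is Euclidean at $z_i'=0$. For small $\delta$, the boxes $[-\delta,\delta]^d$ around the points $z_i'$ are disjoint and meet $\gamma$ only in the axis. Fix a nonzero smooth function $0\le\chi\le1$ supported in $(-\delta,\delta)$. In the $i$-th box, replace the axis by the graph
\[
u_2=\alpha\chi(u_1)\sin(\kappa u_1),\qquad0\le\alpha\le\delta/2,
\]
in the $(u_1,u_2)$-plane. Its Euclidean length is continuous and strictly increasing in $\alpha$, and equals $2\delta$ at $\alpha=0$. For large $\kappa$ it exceeds $2\delta+W$ at $\alpha=\delta/2$. Choose $\alpha=\alpha(w_i)$ so that this length is $2\delta+w_i$.

The resulting curves $\gamma_w$ are simple, smooth, homotopic to $\gamma$, and depend continuously on $w$ in $\mathcal C^2$. The $i$-th detour has Riemannian length $(1+\mathcal O(\delta))(2\delta+w_i)$ and lies within distance $\mathcal O(\delta)$ of $z_i'$. For small $\delta$, this gives the required estimate.

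\emph{Geodesic cycles.} The curves $\gamma_w$ form a compact family of $\mathcal C^2$-embeddings. Their geodesic interpolants on a common partition of the parameter circle converge to them in position and velocity, uniformly in $w$, as the mesh tends to zero. For a fine partition, the interpolants are therefore simple and contractible, and their integrals have the required properties.\qed

\end{document}
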